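\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={400pt,620pt},centering]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title[The sharp estimate for Type IV superorthogonality]{The sharp square function estimate for\\ Type IV superorthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Type IV superorthogonality implies a square function estimate on $L^{2r}$ with the constant $2r-1$, which is best possible, and we find the best constant for each number of functions. We also show that the estimate fails for all other exponents, and under every weaker hypothesis that selects tuples of distinct indices by their relative order.
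\end{abstract}

\maketitle

\section{Statement of the results}

\subsection{The best constant}
Fix an integer $r\geq1$, a measure space $(X,d\mu)$ and a countable set $J$. A family $\{f_j\}_{j\in J}$ of complex-valued functions in $L^{2r}=L^{2r}(X,d\mu)$ is \emph{Type IV superorthogonal for $2r$-tuples} if
\beq\label{vanish}
\int f_{j_1}\cdots f_{j_r}\overline{f_{j_{r+1}}\cdots f_{j_{2r}}}=0
\eeq
for all distinct $j_1,\ldots,j_{2r}$. Gressman, Pierce, Roos and Yung \cite{GPRY} proved that such a family obeys
\beq\label{square}
\Big\|\sum_{j\in J}f_j\Big\|_{L^{2r}}\leq C_r\Big\|\Big(\sum_{j\in J}|f_j|^2\Big)^{1/2}\Big\|_{L^{2r}}
\eeq
with $C_r\leq 2^{1/2}((2r)!-1)^{1/2}$. They asked whether the constant can be lowered, and whether it is enough to test (\ref{vanish}) on fewer tuples. The smallest constant previously known to us is just under $4r$ (see \S\ref{sec_earlier}). Our main result gives the exact value.

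\begin{thm}\label{thm_main}
Let $\{f_j\}_{j\in J}$ be Type IV superorthogonal for $2r$-tuples, with $(\sum_j|f_j|^2)^{1/2}\in L^{2r}$. Then $\sum_j f_j$ converges unconditionally in $L^{2r}$, and (\ref{square}) holds with
\[ C_r=2r-1. \]
No smaller constant is possible, even for real-valued step functions on $[0,1]$.
\end{thm}

The best constant can also be found when the number $N$ of functions is prescribed. For $N<2r$ the hypothesis is empty, so this constant is $N^{1/2}$. For $N\geq 2r$ set
\beq\label{kappa}
\kappa_r(N):=\max_{\frac1{2r}\leq t\leq1}\ \frac{(1-t)^{2r}+2rt-1}{(1-2t+Nt^2)^r+2rt-1}.
\eeq

\begin{thm}\label{thm_finite}
Let $N\geq 2r$. The best constant in (\ref{square}) for Type IV families of $N$ functions is $N^{1/2}\kappa_r(N)^{1/2r}$, and it is attained. For $N\geq4r$ it equals
\beq\label{closed}
(2r-1)\Big(\frac{N}{N+4r(r-1)}\Big)^{1/2}.
\eeq
\end{thm}

Both theorems remain true, with the same constants, for functions with values in a real or complex Hilbert space $H$. In that case the integrand in (\ref{vanish}) is read as $\prod_{i=1}^r\langle f_{j_i},f_{j_{r+i}}\rangle$.

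As in \cite{GPRY}, the estimate comes from a pointwise inequality. For a finite sequence $a=(a_j)$ in $H$, write
\[
s(a):=\sum_j a_j,\qquad S(a):=\Big(\sum_j|a_j|^2\Big)^{1/2},\qquad
Q(a):=\sum_{\substack{j_1,\ldots,j_{2r}\\ \text{distinct}}}\ \prod_{i=1}^r\langle a_{j_i},a_{j_{r+i}}\rangle .
\]
The number $Q(a)$ is real.

\begin{prop}\label{prop_pointwise}
For each $N\geq2r$ there is $\Lambda=\Lambda(r,N)>0$ such that
\beq\label{pointwise_N}
|s(a)|^{2r}\leq N^r\kappa_r(N)\,S(a)^{2r}+\Lambda\, Q(a)\qquad\text{for all }a\in H^N.
\eeq
Moreover, every finite sequence $a$ in $H$ satisfies
\beq\label{pointwise}
|s(a)|^{2r}\leq(2r-1)^{2r}S(a)^{2r}+2r\Big(1-\frac1{2r}\Big)^{2r-1}Q(a).
\eeq
\end{prop}

Thus, for a finite family $f=(f_j)$, the single condition $\int Q(f)\leq0$ already gives the sharp estimate.

\subsection{Earlier work}\label{sec_earlier}
The hierarchy of Types of superorthogonality was introduced by Pierce \cite{Pie21}, and Type IV was added in \cite{GPRY}. The same condition had been studied by Pisier \cite{Pis00} under the name $p$-orthogonality, where $p=2r$, with antecedents in the theory of multiplicative systems. He proved (\ref{square}) with $C_r=4r$ \cite[Theorem 2.1]{Pis00}, and remarked that sharp constants seemed out of reach of his method. Zhang \cite{Zha23} treated vector-valued functions and the converse inequality. Pang \cite{Pan23} obtained a constant slightly below $4r$, and observed that linear growth in $r$ is necessary. These arguments compare $|s|^{2r}$ with $Q$ and estimate the terms of the difference in absolute value.

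Martingale difference sequences are of Type III, and hence of Type IV. For them, Burkholder \cite[Theorem 3.1]{Bur88} proved that the best constant in $L^p$, $p\geq2$, is $p-1$. So the lower bound $C_r\geq 2r-1$ was known, and the new content of Theorem \ref{thm_main} is the upper bound: for even $p$, Burkholder's sharp inequality needs nothing about martingales beyond (\ref{vanish}). It follows that $2r-1$ is the best constant for Type III as well.

Our proof treats $Q$ as a coefficient of a polynomial with real roots. Differentiating this polynomial reduces $N$ variables to $2r$ variables. This device is the classical one behind Newton's inequalities; for other bounds on elementary symmetric polynomials of real numbers, see \cite{GY14,Tao23}. After the reduction, the extremal configurations lead to the function
\beq\label{U}
U(m,\sigma):=(m+\sigma)^{2r-1}\big(m-(2r-1)\sigma\big),
\eeq
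which is, up to a constant factor, Burkholder's special function.

\subsection{Smaller test sets}
Some test sets smaller than that of Type IV suffice for trivial reasons. For instance, if $J=\N$ and (\ref{vanish}) is assumed only for distinct indices of equal parity, then the even and odd terms can be summed separately. The Types in \cite{Pie21,GPRY}, however, refer only to equalities and order relations among the indices. We show that no smaller test set of this kind suffices.

Call a word $w\in\{+,-\}^{2r}$ \emph{balanced} if it contains each sign $r$ times, and write $z^+=z$, $z^-=\bar z$. Let $W$ be a set of balanced words that is closed under $w\mapsto-w$. We say that $f_1,\ldots,f_N$ is of \emph{Type $W$} if
\[
\int f_{j_1}^{w_1}\cdots f_{j_{2r}}^{w_{2r}}=0\qquad\text{for all }j_1<\cdots<j_{2r}\text{ and all }w\in W.
\]
Type IV is the case in which $W$ contains all balanced words. Let $K_W(N)\leq N^{1/2}$ be the best constant in (\ref{square}) for $N$ complex-valued functions of Type $W$, over all measure spaces.

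\begin{thm}\label{thm_minimal}
If $W$ omits a balanced word, then $K_W(N)\to\infty$ as $N\to\infty$.

Consequently, suppose that $Z\subset\N^{2r}$ is any set of tuples of distinct indices such that (\ref{vanish}) on $Z$ implies (\ref{square}), with a uniform constant, for all finitely supported families. Then every infinite subset of $\N$ has an infinite subset on which $Z$ imposes all of the Type IV conditions.
\end{thm}

For $r=2$ there are three words up to sign,
\[ \mathrm A=({+}{+}{-}{-}),\qquad \mathrm B=({+}{-}{-}{+}),\qquad \mathrm C=({+}{-}{+}{-}), \]
and we identify $W$ with a subset of $\{\mathrm A,\mathrm B,\mathrm C\}$. Cushman, Demeter and Wu \cite[Theorem 1.1]{CDW} recently proved that $K_{\{\mathrm A,\mathrm B\}}(N)\lesssim(1+\log N)^2$. They showed that some growth is necessary here, and that $K_{\{\mathrm A,\mathrm C\}}(N)\gtrsim N^{1/4}$. They left open whether the condition $\mathrm B$ alone implies their estimate. It does not, and the Types for $r=2$ can be classified as follows.

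\begin{thm}\label{thm_four}
Let $r=2$. There is an absolute constant $\eta>0$ such that
\[ K_{\{\mathrm B\}}(N)\gtrsim N^{\eta},\qquad\text{while}\qquad K_{\{\mathrm B,\mathrm C\}}(N)\leq 7(1+\log_2N). \]
Hence $K_W(N)$ is bounded if $W=\{\mathrm A,\mathrm B,\mathrm C\}$; it is unbounded but $O((1+\log N)^2)$ if $W=\{\mathrm A,\mathrm B\}$ or $\{\mathrm B,\mathrm C\}$; and it grows at least like a power of $N$ in every other case.
\end{thm}

\subsection{Other exponents}
The restriction to even exponents cannot be removed, even if tuples of every length are tested.

\begin{prop}\label{prop_exponent}
Suppose $0<q<\infty$ is not an even integer. For each $N$ and $\ep>0$ there are real-valued simple functions $f_1,\ldots,f_N$ on a finite measure space such that $\int\prod_{j\in E}f_j=0$ for every nonempty $E\subset\{1,\ldots,N\}$, and
\[ \Big\|\sum_jf_j\Big\|_{L^q}>(N^{1/2}-\ep)\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_{L^q}. \]
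\end{prop}

In particular, (\ref{square}) cannot be interpolated between even exponents, contrary to a corollary stated in \cite[\S6.2]{Pan23}. This does not affect the results of that paper quoted above.

From now on we write $p=2r$.

\section{Proof of Proposition \ref{prop_pointwise}}

If $r=1$, then $\kappa_1(N)=1/N$, and both inequalities reduce to the identity $|s|^2=S^2+Q$. So assume $N\geq p\geq4$. Put $\kappa=\kappa_r(N)$ and
\[ \rho(t):=(1-t)^2+(N-1)t^2=1-2t+Nt^2. \]
We prove the inequality first in two variables, then for $p$ real numbers, then for $N$ real numbers, and finally for vectors.

\subsection{Two variables}

\begin{lem}\label{lem_two}
There is $\lambda>0$ such that
\beq\label{two}
m^p\leq\kappa\big(m^2+(N-1)\sigma^2\big)^r+\lambda\, U(m,\sigma)\qquad\text{for all }m,\sigma\geq0.
\eeq
If $N\geq2p$, then the maximum in (\ref{kappa}) is attained at $t=1/p$, and
\beq\label{explicit}
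\kappa=\Big(\frac{(p-1)^2}{N+p(p-2)}\Big)^r,\qquad
\lambda=p\Big(1-\frac1p\Big)^{p-1}\frac{N-1}{N+p(p-2)},
\eeq
where the second formula gives an admissible choice of $\lambda$.
\end{lem}

\begin{proof}
For $\alpha,\beta>0$ let
\[ \delta(t):=\alpha\rho(t)^r+\beta(1-pt)-(1-t)^p. \]
By homogeneity we may take $(m,\sigma)=(1-t,t)$ in (\ref{two}). So we must show that $\delta\geq0$ on $[0,1]$ when $\alpha=\kappa$ and $\beta$ is suitably chosen. Since $(1-t)\rho'+2\rho=2(N-1)t$, we have
\beq\label{derivative}
\frac{d}{dt}\,\frac{\delta(t)}{(1-t)^p}=\frac{pt}{(1-t)^{p+1}}\Big(\alpha(N-1)\rho(t)^{r-1}-\beta(p-1)\Big).
\eeq

Suppose that $\delta(t_1)=\delta'(t_1)=0$ for some $t_1\in[1/p,1)$. Then the last factor in (\ref{derivative}) vanishes at $t_1$, so on $(0,1)$ the derivative has the sign of
\[ \rho(t)-\rho(t_1)=N(t-t_1)(t-t_0),\qquad t_0:=2/N-t_1\leq t_1. \]
Hence $\delta(t)/(1-t)^p$ increases for $t<t_0$, decreases for $t_0<t<t_1$, and increases for $t>t_1$. It follows that
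\beq\label{criterion}
\delta\geq0\text{ on }[0,1],\quad\text{provided that }\delta(0)\geq0\text{ or }t_1\geq2/N.
\eeq

Now take $\alpha=\kappa$ and $\beta=1-\kappa$; note that $0<\kappa<1$. Then
\beq\label{delta}
\delta(t)=\alpha\big(\rho(t)^r+pt-1\big)-\big((1-t)^p+pt-1\big).
\eeq
Thus $\delta(0)=0$, $\delta\geq0$ on $[1/p,1]$, and $\delta(t_1)=0$ at a point $t_1$ where (\ref{kappa}) is attained. We cannot have $t_1=1$. Indeed, $\delta(1)=0$ would give $\alpha(N-1)^r=\beta(p-1)$, and then $\delta'(1)=\beta p(p-2)>0$, making $\delta$ negative just to the left of $1$. If $1/p<t_1<1$, then $\delta'(t_1)=0$, and (\ref{criterion}) applies. If $t_1=1/p$, then $\delta'(t_1)\geq0$, and we increase $\beta$ by $\delta'(t_1)/p$. This preserves $\delta(t_1)=0$ and $\delta(0)\geq0$, and it makes $\delta'(t_1)=0$. So (\ref{criterion}) applies again, and (\ref{two}) is proved.

Finally, let $N\geq2p$ and choose instead
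\[ \alpha=\frac{(1-1/p)^p}{\rho(1/p)^{r}},\qquad\beta=\frac{\alpha(N-1)\rho(1/p)^{r-1}}{p-1}. \]
These are the two numbers in (\ref{explicit}), because $\rho(1/p)=(N+p(p-2))/p^2$. We have $\delta(1/p)=0$, and $\delta'(1/p)=0$ by (\ref{derivative}). Since $1/p\geq2/N$, (\ref{criterion}) gives $\delta\geq0$ on $[0,1]$. At $t=0$ this says that $\beta\geq1-\alpha$. Therefore, for $t\geq1/p$, the right side of (\ref{delta}) is at least $\delta(t)\geq0$. So the ratio in (\ref{kappa}) is at most $\alpha$, which is its value at $t=1/p$.
\end{proof}

\subsection{Products of $p$ real numbers}
For $y\in\R^p$ define $m\in\R$ and $\sigma\geq0$ by
\beq\label{msigma}
\sum_i y_i=pm,\qquad\sum_iy_i^2=pm^2+p(p-1)\sigma^2.
\eeq

\begin{lem}\label{lem_product}
With $\kappa,\lambda$ as in Lemma \ref{lem_two}, every $y\in\R^p$ satisfies
\beq\label{product}
m^p\leq\kappa\big(m^2+(N-1)\sigma^2\big)^r+\lambda\, y_1\cdots y_p.
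\eeq
\end{lem}

\begin{proof}
We first adjust the signs of the $y_i$. With $\nu=(N-1)/(p-1)\geq1$,
\[ m^2+(N-1)\sigma^2=\frac\nu p\sum_iy_i^2-(\nu-1)m^2. \]
So if a change of signs preserves $y_1\cdots y_p$ and does not decrease $|m|$, then (\ref{product}) for the new vector implies (\ref{product}) for the old one. If $y_1\cdots y_p\geq0$, replace each $y_i$ by $|y_i|$. If $y_1\cdots y_p<0$, then both signs occur, since $p$ is even, and so
\[ \Big|\sum_i y_i\Big|\leq\sum_i|y_i|-2\min_i|y_i|. \]
In this case give a negative sign to one entry of least modulus and a positive sign to all others. After reordering, we may therefore assume that $y_2,\ldots,y_p\geq|y_1|$. In particular $m\geq0$.

Put $u=m-(p-1)\sigma$ and $v=m+\sigma$. By Lemma \ref{lem_two} it suffices to prove that
\beq\label{Ubound}
y_1\cdots y_p\geq uv^{p-1}=U(m,\sigma).
\eeq
By Cauchy--Schwarz,
\[ (y_i-m)^2=\Big(\sum_{k\neq i}(y_k-m)\Big)^2\leq(p-1)\big(p(p-1)\sigma^2-(y_i-m)^2\big). \]
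Hence $y_i\geq u$ for every $i$; this is the Laguerre--Samuelson inequality.

Suppose $u\leq0$. If $y_1\geq0$, then (\ref{Ubound}) is trivial. If $u\leq y_1<0$, the arithmetic-geometric mean inequality gives
\[ |y_1\cdots y_p|\leq|y_1|\Big(\frac{pm+|y_1|}{p-1}\Big)^{p-1}\leq|u|\Big(\frac{pm+|u|}{p-1}\Big)^{p-1}=|u|v^{p-1}. \]

Suppose $u>0$. Here (\ref{Ubound}) is known (see \cite{Rod17}), and we include a short proof. We may assume $\sigma>0$. Let $h$ be the quadratic polynomial that agrees with $\log$ at $u$, and to first order at $v$. For $x\geq u$, the remainder formula for Hermite interpolation gives
\[ \log x-h(x)=\frac{(x-u)(x-v)^2}{3\xi^3}\geq0\qquad\text{for some }\xi\geq u. \]
The vector $(u,v,\ldots,v)$ has the same sum and the same sum of squares as $y$. Therefore
\[ \sum_i\log y_i\geq\sum_ih(y_i)=h(u)+(p-1)h(v)=\log(uv^{p-1}).\qedhere \]
\end{proof}

\subsection{Real sequences}
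For $a\in\R^N$ let $E_k$ be the $k$-th elementary symmetric polynomial of $a$, divided by $\binom Nk$. Differentiate
\[ \prod_{j=1}^N(x-a_j)=\sum_{k=0}^N(-1)^k\binom NkE_k\,x^{N-k} \]
$N-p$ times and divide by $N!/p!$. By Rolle's theorem the resulting polynomial has only real roots, so
\[ \sum_{k=0}^p(-1)^k\binom pkE_k\,x^{p-k}=\prod_{i=1}^p(x-y_i)\qquad\text{for some }y\in\R^p. \]
In the notation (\ref{msigma}) we have $E_1=m$, $E_2=m^2-\sigma^2$ and $E_p=y_1\cdots y_p$. Consequently
\[ s(a)=Nm,\qquad S(a)^2=N\big(m^2+(N-1)\sigma^2\big),\qquad Q(a)=\frac{N!}{(N-p)!}\,y_1\cdots y_p. \]
Multiplying (\ref{product}) by $N^p$ gives (\ref{pointwise_N}) for $H=\R$, with $\Lambda=\lambda N^p(N-p)!/N!$.

\subsection{Vector-valued sequences}
We use Gaussian averaging, in the manner of Marcinkiewicz and Zygmund. The range of summation in $Q(a)$ is invariant under each exchange $j_i\leftrightarrow j_{r+i}$. Averaging over these exchanges replaces every inner product by its real part, so we may regard $H$ as a real Hilbert space.

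Let $g$ be a standard Gaussian vector in the span of $a_1,\ldots,a_N$, and put $b_j=\langle a_j,g\rangle$. Let $M=(p-1)(p-3)\cdots1$. This is both the $p$-th moment of a standard Gaussian variable and the number of pairings of $p$ objects. Thus $\E\,s(b)^p=M|s(a)|^p$. By Wick's formula $\E\,Q(b)=MQ(a)$, since each pairing contributes $Q(a)$ after summation over distinct indices. By Minkowski's inequality in $L^r$,
\[ \E\,S(b)^p\leq\Big(\sum_j(\E\,b_j^{p})^{1/r}\Big)^r=M\,S(a)^p. \]
Applying the real case to $b$ and taking expectations proves (\ref{pointwise_N}).

To obtain (\ref{pointwise}), extend $a$ by zeros to length $N$ and let $N\to\infty$. By (\ref{explicit}), $N^r\kappa\to(p-1)^p$ and $\Lambda\to p(1-1/p)^{p-1}$. The proposition follows.

\section{Proof of Theorems \ref{thm_main} and \ref{thm_finite}}

For finite $J$, apply Proposition \ref{prop_pointwise} to $a_j=f_j(x)$ and integrate over $X$. The term containing $Q$ integrates to zero, which gives the upper bounds in both theorems. Formula (\ref{closed}) follows from (\ref{explicit}) if $r\geq2$, and from $\kappa_1(N)=1/N$ if $r=1$.

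For infinite $J$, let $F\subset J$ and $E\subset J\setminus F$ be finite. Then
\[ \Big\|\sum_{j\in E}f_j\Big\|_{L^p}\leq(p-1)\Big\|\Big(\sum_{j\notin F}|f_j|^2\Big)^{1/2}\Big\|_{L^p}. \]
By dominated convergence the right side tends to zero as $F$ increases to $J$. So the series converges unconditionally, and (\ref{square}) passes to the limit.

For the lower bounds, fix $N\geq p$ and $t\in[1/p,1]$. On $X=[0,pt]$ with Lebesgue measure, define
\[ f_j:=1-Nt\,\chi_{I_j},\qquad I_j=[(j-1)/N,\,j/N),\qquad1\leq j\leq N. \]
(For $N=p$ and $t=1/p$ this is an example from \cite[\S1.3]{GPRY}.) The intervals $I_j$ are disjoint, so for distinct indices
\[ \int f_{j_1}\cdots f_{j_p}=pt-p\cdot Nt\cdot\frac1N=0. \]
On $[0,1)$ we have $\sum_jf_j=N(1-t)$ and $\sum_jf_j^2=N(1-2t+Nt^2)$. On $[1,pt]$ both sums equal $N$. Therefore
\[ \frac{\int(\sum_jf_j)^p}{\int(\sum_jf_j^2)^r}=N^r\,\frac{(1-t)^p+pt-1}{(1-2t+Nt^2)^r+pt-1}. \]
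Choosing $t$ to attain (\ref{kappa}) completes the proof of Theorem \ref{thm_finite}. Choosing $t=1/p$ gives step functions on $[0,1]$ for which the ratio of the two norms in (\ref{square}) is (\ref{closed}). This tends to $2r-1$ as $N\to\infty$, which completes the proof of Theorem \ref{thm_main}.

\section{Smaller test sets: proof of Theorem \ref{thm_minimal}}

Let $V_W$ be the space of real-valued, $\R$-multilinear forms
\[ c(z_1,\ldots,z_p)=\sum_{w\in W}c_w\,z_1^{w_1}\cdots z_p^{w_p},\qquad c_{-w}=\overline{c_w}. \]
By a \emph{$W$-polynomial} on $\C^N$ we mean a function
\[ P(a)=\sum_{j_1<\cdots<j_p}c_{j_1\ldots j_p}(a_{j_1},\ldots,a_{j_p}),\qquad c_{j_1\ldots j_p}\in V_W. \]
We first show that a square function estimate always comes from a pointwise inequality.

\begin{lem}\label{lem_dual}
If $K\geq K_W(N)$, there is a $W$-polynomial $P$ on $\C^N$ such that
\beq\label{dual}
|s(a)|^p\leq K^pS(a)^p+P(a)\qquad\text{for all }a\in\C^N.
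\eeq
\end{lem}

\begin{proof}
Let $\mathcal P$ be the finite-dimensional real vector space of $W$-polynomials, and let $\ell_a\in\mathcal P^*$ be evaluation at $a$. Each $P\in\mathcal P$ has mean zero under independent sign changes of the variables, so no nonzero $P$ is nonnegative. Hence the convex cone generated by the $\ell_a$ lies in no half-space, and so it is all of $\mathcal P^*$. For $\ell\in\mathcal P^*$ define
\[ \Phi(\ell):=\sup\Big\{\sum_i\mu_i\big(|s(a^i)|^p-K^pS(a^i)^p\big):\ \mu_i\geq0,\ \sum_i\mu_i\ell_{a^i}=\ell\Big\}>-\infty, \]
where the sums are finite. A relation $\sum_i\mu_i\ell_{a^i}=0$ says that $f_j(i)=a^i_j$ is a family of Type $W$ for the measure with masses $\mu_i$. So $\Phi(0)=0$. Since $\Phi$ is superadditive, it is finite everywhere, and it is positively homogeneous. By the Hahn--Banach theorem there is $P\in\mathcal P$ with $\Phi(\ell)\leq\ell(P)$ for all $\ell$. Taking $\ell=\ell_a$ gives (\ref{dual}).
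\end{proof}

\begin{lem}\label{lem_symmetric}
Let $c$ be a real-valued $\R$-multilinear form on $\C^p$, and let $L\geq0$. Suppose that
\[ P_c(a):=\sum_{j_1<\cdots<j_p}c(a_{j_1},\ldots,a_{j_p})\geq-L\,S(a)^p \]
for all finite sequences $a$. Then $c$ is symmetric.
\end{lem}

\begin{proof}
Fix $1\leq k\leq p-1$ and $u,v_1,\ldots,v_{p-1}\in\C$. For signs $\ep_1,\ldots,\ep_{p-1}$, let $a$ be the sequence $(\ep_1v_1,\ldots,\ep_{p-1}v_{p-1})$ with $n$ copies of $u/\sqrt n$ inserted immediately before the $k$-th term, and $n$ copies of $-u/\sqrt n$ inserted immediately after it. Then $S(a)$ depends neither on $n$ nor on the signs.

The mean of $P_c(a)$ over the signs is $c(u,\ldots,u)$ times the coefficient of $x^p$ in $(1-x^2/n)^n$. This is bounded as $n\to\infty$. The coefficient of $\ep_1\cdots\ep_{p-1}$ in $P_c(a)$ is
\[ \sqrt n\,\big(c(v_1,\ldots,v_{k-1},u,v_k,\ldots,v_{p-1})-c(v_1,\ldots,v_k,u,v_{k+1},\ldots,v_{p-1})\big). \]
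But $P_c(a)+LS(a)^p$ is a nonnegative function of the signs, so each of its Walsh coefficients is bounded in modulus by its mean. Letting $n\to\infty$, we see that $c$ is invariant under the exchange of its $k$-th and $(k+1)$-st arguments.
\end{proof}

We now prove the theorem. Since $K_W(N)$ is nondecreasing, it is enough to show that it is unbounded. Suppose that $K_W(N)\leq K$ for all $N$, and let $P_N$ be given by Lemma \ref{lem_dual}. Apply (\ref{dual}) to vectors with $p$ unimodular entries and all other entries zero, and change one sign. This gives
\[ |c_{j_1\ldots j_p}(z_1,\ldots,z_p)|\leq K^pp^r\qquad\text{whenever }|z_1|=\cdots=|z_p|=1. \]
So all the forms occurring in all the $P_N$ lie in one compact subset of $V_W$.

Cover this set by finitely many sets of diameter at most $1/n$. By Ramsey's theorem, if $N$ is large there are $n$ indices on which all the forms of $P_N$ lie within $1/n$ of a single form $c^{(n)}$. Along a subsequence, $c^{(n)}\to c\in V_W$. Placing a given finite sequence $a$ on these indices in order, and passing to the limit in (\ref{dual}), we obtain
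\[ |s(a)|^p\leq K^pS(a)^p+P_c(a). \]
By Lemma \ref{lem_symmetric}, $c$ is symmetric. Any two balanced words are permutations of each other, so all of them have the same coefficient in $c$. One of them is missing from $W$, and hence $c=0$. Then $|s(a)|\leq KS(a)$ for all $a$, which is false for a long constant sequence.

For the second assertion, color each $p$-element subset of $\N$ by the set of balanced words whose vanishing $Z$ imposes on it, directly or by complex conjugation. By the infinite Ramsey theorem, every infinite subset of $\N$ has an infinite subset on which the color is a constant $W$. Considering families supported there, we see that $K_W(N)$ is bounded. So $W$ contains all balanced words.

\section{Quadruples: proof of Theorem \ref{thm_four}}

The last sentence of the theorem follows from its two inequalities, Theorems \ref{thm_main} and \ref{thm_minimal}, and the results of \cite{CDW} quoted above. We prove the two inequalities in turn.

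\subsection{Type $\{\mathrm B,\mathrm C\}$}
The argument is similar to the expansion of $\operatorname{Im}\sum_{i<j}f_i\overline{f_j}$ in \cite[\S2]{CDW}. Write $K=K_{\{\mathrm B,\mathrm C\}}(N)$, $S=S(f)$ and $T=\sum_{i<j}f_i\overline{f_j}$. Let $T_m$ be the sum of those terms of $T$ that involve the index $m$, and let $F=\max_n|\sum_{j\leq n}f_j|$. Then $|T_m|\leq3|f_m|F$.

In the expansion of $|T|^2$, two disjoint pairs of indices produce the word $\pm\mathrm C$ if they are nested, and $\pm\mathrm B$ otherwise. These terms integrate to zero, so
\[ \int|T|^2=\int\sum_m|T_m|^2-\int\sum_{i<j}|f_if_j|^2\leq9\|S\|_{L^4}^2\|F\|_{L^4}^2. \]
For the dyadic blocks $I\subset\{1,\ldots,N\}$ of any one length,
\[ \sum_I\Big\|\sum_{j\in I}f_j\Big\|_{L^4}^4\leq K^4\sum_I\int\Big(\sum_{j\in I}|f_j|^2\Big)^2\leq K^4\|S\|_{L^4}^4. \]
Each initial segment is a union of dyadic blocks of different lengths. Hence $\|F\|_{L^4}\leq(1+\log_2N)K\|S\|_{L^4}$. Since $|\sum_jf_j|^2=S^2+2\operatorname{Re}T$, we conclude that $K^2\leq1+6(1+\log_2N)K$. As $1\leq K<\infty$, the stated bound follows.

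\subsection{Type $\{\mathrm B\}$}
Here the relevant polynomials, which we call $\mathrm B$-polynomials, are
\[ P(a)=\operatorname{Re}\sum_{i<j<k<l}c_{ijkl}\,a_i\overline{a_j}\,\overline{a_k}a_l,\qquad c_{ijkl}\in\C. \]
We use two standard combinatorial results.
\begin{itemize}
\item \emph{Erd\H{o}s's theorem} \cite{Erd64}. Given $\theta>0$ and $n$, if $b$ is large enough, then any collection of at least $\theta b^4$ four-element subsets of $\{1,\ldots,b\}$ contains all transversals of some four disjoint sets of size $n$.
\item \emph{The product Ramsey theorem} \cite[\S5.1]{GRS}. Fix $k_1,\ldots,k_4$, $n$ and a number of colors. If the sets $A_1,\ldots,A_4$ are large enough, then every coloring of $\prod_m\binom{A_m}{k_m}$ is constant on $\prod_m\binom{A_m'}{k_m}$ for some subsets $A_m'\subset A_m$ of size $n$.
\end{itemize}

\begin{lem}\label{lem_sparse}
Let $\ep>0$. If $b$ is sufficiently large, then every $\mathrm B$-polynomial on $\C^b$ that satisfies
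\beq\label{weak}
P(a)\geq-\|a\|_{\ell^1}^2S(a)^2\qquad\text{for all }a
\eeq
has $\sum|c_{ijkl}|\leq\ep b^4$.
\end{lem}

\begin{proof}
Testing (\ref{weak}) on four unimodular entries gives $|c_{ijkl}|\leq64$. If the lemma fails, then for arbitrarily large $b$ there is a polynomial satisfying (\ref{weak}) with at least $\ep b^4/128$ coefficients of modulus at least $\ep/2$. Erd\H{o}s's theorem gives four disjoint sets, as large as we wish, all of whose transversals carry such coefficients.

After shrinking these sets by a factor of four and relabeling them, we may assume that $A_1<A_2<A_3<A_4$. (Scan from the left until a quarter of one set has been seen, keep that quarter, and continue with the remaining sets.) By the product Ramsey theorem we may shrink them further so that, up to an arbitrarily small error, $c_{ijkl}$ depends only on which sets contain $i,j,k,l$.

By compactness we obtain numbers $\gamma_{m_1m_2m_3m_4}$, for $1\leq m_1\leq\cdots\leq m_4\leq4$, with $|\gamma_{1234}|\geq\ep/2$ and the following property. If $a$ is the concatenation of any four finite sequences $a^1,\ldots,a^4$, and $m(j)$ denotes the sequence to which the position $j$ belongs, then (\ref{weak}) holds with $c_{ijkl}=\gamma_{m(i)m(j)m(k)m(l)}$.

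Take $a^m=(n^{-1}\phi_m(j/n))_{0\leq j<3n}$, where the $\phi_m$ are bounded, piecewise continuous functions on $[0,3]$. As $n\to\infty$, $\|a\|_{\ell^1}$ stays bounded and $S(a)\to0$, while the sums converge to iterated integrals. So the limit $G(\phi_1,\ldots,\phi_4)$ of $P(a)$ is nonnegative. We show in three steps that this forces $\gamma_{1234}=0$. Write $e(t)=e^{2\pi it}$.

First let only $\phi_m=\phi$ be nonzero. Then $\operatorname{Re}(\gamma_{mmmm}D(\phi))\geq0$, where
\[ D(\phi):=\int_{t_1<t_2<t_3<t_4}\phi(t_1)\overline{\phi(t_2)}\,\overline{\phi(t_3)}\phi(t_4). \]
Let $\phi$ equal $e(t)$ on $[0,1)$, $e(-t)$ on $[1,2)$, and a constant $\omega\in\C$ on $[2,3]$. With $\psi(t)=\int_0^t\phi$, a direct computation gives
\[ \psi(2)=0,\qquad Y:=\int_0^2\psi\bar\phi=0,\qquad\int_0^2|\psi|^2\bar\phi=-\frac1{2\pi^2}. \]
Split $D(\phi)$ according to whether $0,1,2,3$ or $4$ of the variables lie in $[2,3]$:
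\[ D(\phi)=-\frac{Y^2}2-\omega\int_0^2|\psi|^2\bar\phi+\frac{Y|\omega|^2}2+\frac{\psi(2)\bar\omega|\omega|^2}6+\frac{|\omega|^4}{24}=\frac{\omega}{2\pi^2}+\frac{|\omega|^4}{24}. \]
Taking $\omega$ small, with arbitrary argument, shows that $\gamma_{mmmm}=0$.

Next let only $\phi_m$ and $\phi_{m'}$ be nonzero, where $m<m'$, and average over the sign of $\phi_m$. This gives
\[ \operatorname{Re}\big(\gamma_{mmm'm'}\,\tau(\phi_m)\overline{\tau(\phi_{m'})}\big)\geq0,\qquad \tau(\phi):=\int_{t_1<t_2}\phi(t_1)\overline{\phi(t_2)}. \]
For the functions $1$ and $e(\pm t)$, cut off to $[0,1]$, the values of $\tau$ are $1/2$ and $\pm1/(2\pi i)$. So $\tau(\phi_m)\overline{\tau(\phi_{m'})}$ can be a positive multiple of any of $\pm1,\pm i$. Hence $\gamma_{mmm'm'}=0$.

It now follows that $G(\ep_1\phi_1,\ldots,\ep_4\phi_4)$ has mean zero over the signs $\ep_1,\ldots,\ep_4$. Being nonnegative, it vanishes for every choice of signs. Its coefficient of $\ep_1\ep_2\ep_3\ep_4$ is $\operatorname{Re}(\gamma_{1234}z_1\overline{z_2}\,\overline{z_3}z_4)$, where the numbers $z_m=\int\phi_m$ are arbitrary. Thus $\gamma_{1234}=0$, a contradiction.
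\end{proof}

Induction on scales turns this qualitative gain into a power. Let $h(N)$ be the least number $h\geq N^2$ such that $|P(a)|\leq h$ whenever $P$ is a $\mathrm B$-polynomial on $\C^N$ with $P\geq-S^4$, and $\max_j|a_j|\leq1$. The coefficients of such a $P$ have modulus at most $16$, so $h(N)$ is finite. It is nondecreasing in $N$.

Take such a pair $P,a$ on $\C^{bN}$, and split the indices into $b$ consecutive blocks of length $N$. For $z\in\C^b$, let $R(z)$ be the value of $P$ at the vector obtained by multiplying the $m$-th block of $a$ by $z_m$, for each $m$. Then $R(z)\geq-N^2S(z)^4$. Write $R=R_0+R_1$, where $R_0$ consists of the monomials in four different variables. Then $R_0$ is a $\mathrm B$-polynomial on $\C^b$.

If $z$ has at most three nonzero entries, each of modulus at most $1$, then $|R(z)|\leq h(3N)$, because the restriction of $P$ to three blocks is a $\mathrm B$-polynomial on $\C^{3N}$. Since all norms on the space of quartic forms on $\C^3=\R^6$ are equivalent, every coefficient of $R_1$ is $O(h(3N))$. Every monomial of $R_1$ has a repeated variable. So there is an absolute constant $C$ such that
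\[ |R_1(z)|\leq Ch(3N)\|z\|_{\ell^1}^2S(z)^2,\qquad R_0(z)\geq-(C+1)h(3N)\|z\|_{\ell^1}^2S(z)^2. \]
By Lemma \ref{lem_sparse}, for any $\ep>0$ and all $b$ large in terms of $\ep$,
\[ |P(a)|=|R(1,\ldots,1)|\leq\big((C+1)\ep b^4+Cb^3\big)h(3N). \]
Fix $\ep$ small, and then $b=3d$ with $d\geq2$ large, so that the factor in parentheses is at most $d^4/2$. Then $h(3dN)\leq\frac12d^4h(3N)$ for all $N$. Iteration and monotonicity give
\[ h(N)\lesssim N^{4-4\eta},\qquad\eta:=\frac{\log2}{4\log d}. \]

Finally, apply Lemma \ref{lem_dual} with $K=K_{\{\mathrm B\}}(N)$. The resulting polynomial satisfies $K^{-4}P\geq-S^4$. Evaluating (\ref{dual}) at $a=(1,\ldots,1)$ gives
\[ N^4\leq K^4\big(N^2+h(N)\big)\lesssim K^4N^{4-4\eta}. \]
Hence $K\gtrsim N^\eta$, as claimed.

\section{Other exponents: proof of Proposition \ref{prop_exponent}}

The measure space is a disjoint union of pieces. On the first piece, of measure $1$, all the $f_j$ are equal to the same symmetric random sign. This piece contributes $1$ to $\int\prod_{j\in E}f_j$ if $|E|$ is even, and $0$ if $|E|$ is odd.

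For each nonempty $A\subset\{1,\ldots,N\}$ of even size, add a piece of measure $t_A^{-|A|}$, where $t_A>0$ is a parameter. On it let $f_j=0$ for $j\notin A$ and $f_j=t_A\ep_j$ for $j\in A$, where $(\ep_j)_{j\in A}$ is uniformly distributed among the choices of signs with product $-1$. For nonempty $E$, this piece contributes $-1$ if $E=A$, and $0$ otherwise. So all the required integrals vanish. On the other hand,
\[ \int\Big|\sum_jf_j\Big|^q\geq N^q,\qquad\int\Big(\sum_jf_j^2\Big)^{q/2}=N^{q/2}+\sum_A|A|^{q/2}\,t_A^{q-|A|}. \]
None of the exponents $q-|A|$ is zero. The last sum can therefore be made arbitrarily small, by taking $t_A$ small when $|A|<q$ and large when $|A|>q$.

\section{Further directions}

Theorem \ref{thm_minimal} rests on Ramsey's theorem and gives no useful rate of growth, and we have not computed the exponent $\eta$ in Theorem \ref{thm_four}. What is the true order of $K_W(N)$ for $W=\{\mathrm B\}$, $\{\mathrm A,\mathrm B\}$ and $\{\mathrm B,\mathrm C\}$? For $r\geq3$, which sets $W$ lose only a power of $\log N$?

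Pisier's inequality \cite{Pis00} holds in noncommutative $L^p$ spaces, with a constant of order $p$. Our reduction to a polynomial with real roots relies on commutativity. What is the best constant in that setting?

\end{document}
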